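\documentclass[10pt]{amsart}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}[thm]{{\sc Lemma}}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\RR{\mathbb{R}}
\newcommand\Diff{\mathcal{D}}
\newcommand\Div{\operatorname{div}}

\title[An explicit multiplier for Dirichlet eigenfunctions]
{Bounds for normal derivatives of Dirichlet eigenfunctions
via an explicit multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a normalized Dirichlet eigenfunction, with eigenvalue $\lambda$,
on a compact Riemannian manifold with boundary, and let $\psi$ denote its
normal derivative. Hassell and Tao showed that $\|\psi\|_2^2 \le C\lambda$,
and that $\|\psi\|_2^2 \ge c\lambda$ when no geodesic is trapped. We give a
short proof by integration by parts. The multiplier is a high odd power of the
geodesic vector field, averaged over unit spheres against an escape function.
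To leading order its commutator with the Laplacian is an explicit integral of
squares, so that no pseudodifferential operators, spherical harmonics or
G{\aa}rding inequality are needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a smooth compact Riemannian manifold with boundary $Y$ and outward
unit normal $\nu$. Suppose that
$$
-\Delta u = \lambda u, \qquad u|_Y = 0, \qquad \|u\|_{L^2(M)} = 1,
\qquad \lambda > 0,
$$
and put $\psi = \pa_\nu u|_Y$. Ozawa \cite{Ozawa} asked whether
\begin{equation}
c\lambda \le \|\psi\|_{L^2(Y)}^2 \le C\lambda
\label{bounds}\end{equation}
with positive constants determined by $M$ alone. Two known examples indicate
what to expect.

\medskip

{\it Example 1 --- Euclidean domains.} For $M \subset \RR^n$, the relation
$[\Delta, x\cdot\nabla] = 2\Delta$ leads to Rellich's identity \cite{Rellich},
$2\lambda = \int_Y (x\cdot\nu)\,\psi^2\,d\sigma$, and hence to the lower bound.

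\medskip

{\it Example 2 --- the flat cylinder} \cite{HT}. On
$[0,\pi]\times\RR/2\pi\mathbb{Z}$ the normalized multiple of
$\sin x\cos l\theta$ has $\lambda = 1+l^2$, but $\|\psi\|_2^2 = 4/\pi$. The
lower bound fails, owing to the closed geodesics $x = \text{const}$.

\medskip

Hassell and Tao \cite{HT} proved that trapped geodesics are the only possible
obstruction.

\begin{thm}[Hassell--Tao]\label{main}
The upper bound in \eqref{bounds} is valid on every $M$. The lower bound is
valid if $M$ lies isometrically in the interior of a compact Riemannian
manifold with boundary $N$, with $\dim N = \dim M$, in such a way that each
geodesic starting in $M$ eventually reaches $\pa N$. This includes all smooth
bounded domains in $\RR^n$, for which $N$ can be a large ball.
\end{thm}

The difficulty is that in general no vector field can play the part of
$x\cdot\nabla$ \cite[Example 8]{HT}. Two ways around this are given in
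\cite{HT}. The first uses pseudodifferential operators with the transmission
property, and estimates for $u$ in a boundary layer. The second
\cite[Section 5]{HT}, which Xu \cite{Xu} extended to spectral clusters, is the
simplest proof known to us and the closest to ours. Following Morawetz, Ralston
and Strauss \cite{MRS}, it truncates the spherical harmonic expansion of an
escape function to get a differential multiplier of high order. The commutator
is then known only to have a positive symbol. To exploit this one needs a
G{\aa}rding inequality with boundary terms, which rests on an auxiliary higher
order Dirichlet problem, and bounds for $\psi$ in fractional Sobolev spaces.
Lower bounds of this type also follow from the control theory of Bardos, Lebeau
and Rauch \cite{BLR}, which depends on propagation of singularities at the
boundary.

We keep from \cite{MRS, HT} the plan of putting a multiplier of high order into
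Rellich's identity. What is new is a formula for the multiplier. Let $X$
generate the geodesic flow on the unit sphere bundle $SM$, let $a$ be an escape
function, meaning that $Xa > 0$, and set
$$
Au(x) = \int_{S_xM} a\,X^{2m-1}u\,dv .
$$
One integration by parts on the sphere gives
$$
[\Delta, A]u = 2\int_{S_xM}\Big(Xa - \frac{e}{2m}\Big)X^{2m}u\,dv
+ \text{lower order terms},
$$
with a function $e$ that is independent of $m$. For large $m$ the weight is
positive, and pairing with $u$ produces a weighted integral of $(X^mu)^2$. This
one computation replaces both the approximation argument and G{\aa}rding's
inequality. All boundary terms, and the upper bound, are handled by a short
induction in Section~\ref{sec:boundary}.

Spherical averages of powers of linear forms are a classical way of exhibiting
positivity of polynomials, going back to Hilbert; see Reznick \cite{Reznick}
and Blekherman \cite{Blekherman}. The calculus on $SM$ that we use is familiar
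from integral geometry \cite{Sh}.

We quote two standard facts about $\Delta$. The second serves only to deal with
finitely many small eigenvalues.
\begin{itemize}
\item[(E)] {\it Elliptic regularity} \cite[Chapter 5, Section 1]{Taylor}.
Eigenfunctions are smooth up to the boundary, and
$\|w\|_{H^{j+2}} \le C_j(\|\Delta w\|_{H^j} + \|w\|_{H^{j+1}})$ for all
integers $j \ge 0$ and all $w \in C^\infty(M)$ vanishing on $Y$.
\item[(U)] {\it Unique continuation} \cite{Aronszajn}. On a connected smooth
Riemannian manifold, a solution of $\Delta w + \lambda w = 0$ which vanishes on
a nonempty open set is identically zero.
\end{itemize}

\section{Boundary estimates and the upper bound}\label{sec:boundary}
Treating real and imaginary parts separately, we may take $u$ to be real. Write
$\lambda = k^2$; then $k$ is bounded below by a positive constant. Let
$\Diff^j$ be the space of differential operators of order at most $j$ with real
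coefficients smooth up to $Y$. Constants may depend on the operators involved,
but never on $u$ or $k$. Starting from $\|u\|_2 = 1$ and $\|\nabla u\|_2 = k$,
and iterating (E), we get
\begin{equation}
\|Au\|_{L^2(M)} = O(k^j), \qquad A \in \Diff^j .
\label{interior}\end{equation}
Since $(\Delta+\lambda)Au = [\Delta,A]u$, Green's formula for two functions
$Au$ and $Bu$ reads
\begin{equation}
\int_Y \big(\pa_\nu Au\cdot Bu - Au\cdot\pa_\nu Bu\big)\,d\sigma
= \int_M \big([\Delta,A]u\cdot Bu - Au\cdot[\Delta,B]u\big)\,dg .
\label{Green}\end{equation}
So in an integral over $Y$ normal derivatives, like tangential ones, can be
moved from one factor to the other. We move them until one factor is $u$, which
vanishes there.

\begin{lem}\label{trace}
If $A \in \Diff^i$ and $B \in \Diff^j$, then
$\int_Y Au\cdot Bu\,d\sigma = O(k^{i+j})$. In particular,
\begin{equation}
\|Au\|_{L^2(Y)} = O(k^i), \qquad A \in \Diff^i .
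\label{boundary}\end{equation}
\end{lem}

\begin{proof}
We use induction on $i$, for all $j$ at once. For $i = 0$ the integral is zero.
Let $i \ge 1$, and extend $\pa_\nu$ to a smooth vector field on $M$. Modulo
$\Diff^{i-1}$, the operator $A$ is a finite sum of terms $VA'$, where
$A' \in \Diff^{i-1}$ and the vector field $V$ is either tangent to $Y$ or equal
to $\pa_\nu$. In the first case the divergence theorem on $Y$ gives
$$
\int_Y VA'u\cdot Bu\,d\sigma = -\int_Y A'u\cdot(V+\Div_Y V)Bu\,d\sigma .
$$
In the second case, as $[\Delta,A'] \in \Diff^i$ and
$[\Delta,B] \in \Diff^{j+1}$, \eqref{Green} and \eqref{interior} give
$$
\int_Y \pa_\nu A'u\cdot Bu\,d\sigma
= \int_Y A'u\cdot\pa_\nu Bu\,d\sigma + O(k^{i+j}).
$$
Both integrals on the right are $O(k^{i+j})$, by the inductive hypothesis for
the orders $i-1$ and $j+1$.
\end{proof}

The upper bound in Theorem~\ref{main} is the case $A = \pa_\nu$ of
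\eqref{boundary}.

\section{The lower bound}
For $(x,v) \in SM$ let $\gamma_{x,v}$ be the geodesic with initial position $x$
and velocity $v$. Thus $X$ is differentiation along the curves
$(\gamma_{x,v}, \dot\gamma_{x,v})$. We obtain an escape function by the usual
device of averaging along the flow.

\begin{lem}\label{escape}
Under the geodesic hypothesis of Theorem~\ref{main}, there is
$a \in C^\infty(SM)$ with $Xa \ge 2$.
\end{lem}

\begin{proof}
Extend the metric of $N$ smoothly to a closed manifold $\widetilde N$, say the
double of $N$. By hypothesis, no complete geodesic of $\widetilde N$ lies in
$M$. Choose a smooth $f \ge 0$ on $\widetilde N$ whose zero set is $M$, and
write $F(t) = f(\gamma_{x,v}(t))$. The sets
$\{(x,v) : \int_{-T}^T F\,dt > 0\}$ are open, increase with $T$ and cover the
compact set $SM$, so one of them contains $SM$. For this $T$ put
$$
a(x,v) = \int_0^T (T-t)\big(F(t) - F(-t)\big)\,dt .
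$$
The flow acts on $F$ by translation, and $F(0) = 0$ for $x \in M$. Hence, on
$SM$,
$$
Xa = \int_0^T (T-t)\,\frac{d}{dt}\big(F(t)+F(-t)\big)\,dt
= \int_{-T}^T F\,dt > 0 .
$$
Now multiply $a$ by a large constant.
\end{proof}

Regard functions $w$ on $M$ as functions on $SM$, and let $dv$ be the rotation
invariant probability measure on $S_xM$. For $b \in C^\infty(SM)$ define
$$
P_j(b)w(x) = \int_{S_xM} b\,X^jw\,dv, \qquad \text{where} \quad
X^jw(x,v) = \frac{d^j}{dt^j}\Big|_{t=0} w(\gamma_{x,v}(t)) .
$$
In local coordinates $X^jw$ is
$\sum v^{i_1}\cdots v^{i_j}\pa_{i_1}\cdots\pa_{i_j}w$, plus lower derivatives
of $w$ with coefficients smooth in $(x,v)$. So $P_j(b)$ belongs to $\Diff^j$,
and its symbol is
\begin{equation}
\int_{S_xM} b(x,v)\,\langle\xi,v\rangle^j\,dv .
\label{symbol}\end{equation}
Here the symbol of $\sum_{|\alpha|\le j}c_\alpha\pa^\alpha \in \Diff^j$ means
$\sum_{|\alpha|=j}c_\alpha\xi^\alpha$, and covectors are identified with
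vectors. The symbol determines the operator modulo $\Diff^{j-1}$.

\begin{lem}\label{commutator}
For each $a \in C^\infty(SM)$ there is $e \in C^\infty(SM)$ such that, for all
$j \ge 1$,
$$
[\Delta, P_{j-1}(a)] \equiv 2P_j\big(Xa - e/j\big) \mod \Diff^{j-1}.
$$
\end{lem}

\begin{proof}
Let $p$ be the symbol of $P_{j-1}(a)$, and let $\gamma$ be the geodesic with
$\gamma(0) = x$, $\dot\gamma(0) = \xi$. In normal coordinates centred at $x$
the first derivatives of the metric vanish at $x$, so the symbol of the
commutator at $(x,\xi)$ is $2q$, where
$$
q = \xi\cdot\pa_xp(x,\xi)
= \frac{d}{dt}\Big|_{t=0}\,p(\gamma(t),\dot\gamma(t)) .
$$
Let $v(t)$ be the parallel translate of $v \in S_xM$ along $\gamma$. The
horizontal gradient $\nabla a(x,v) \in T_xM$ is defined by
$\langle\nabla a,\xi\rangle = \frac{d}{dt}|_{t=0}\,a(\gamma(t),v(t))$. Parallel
translation preserves both $dv$ and $\langle\dot\gamma,v\rangle$, so
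differentiating \eqref{symbol} yields
$$
q = \int_{S_xM} \langle\nabla a,\xi\rangle\,\langle\xi,v\rangle^{j-1}\,dv .
$$
Since $\langle\nabla a,v\rangle = Xa$, we have $\nabla a = (Xa)v + Z$ with
$Z \perp v$. Thus $Z(x,\cdot)$ is a vector field on the sphere $S_xM$. Let
$e(x,\cdot)$ be its divergence on that sphere. (In dimension one, $Z$ and $e$
are zero.) The derivative of $v \mapsto \langle\xi,v\rangle^j$ along $Z$ is
$j\langle Z,\xi\rangle\langle\xi,v\rangle^{j-1}$, so the divergence theorem
gives
$$
\int_{S_xM} \langle Z,\xi\rangle\,\langle\xi,v\rangle^{j-1}\,dv
= -\frac1j\int_{S_xM} e\,\langle\xi,v\rangle^j\,dv .
$$
Therefore $q = \int_{S_xM}(Xa - e/j)\langle\xi,v\rangle^j\,dv$, as claimed.
\end{proof}

We can now prove the lower bound. Take $a$ from Lemma~\ref{escape} and $e$ from
Lemma~\ref{commutator}, and fix an even integer $m > 0$ with
$2m \ge \max|e|$. Then
$$
Xa - \frac{e}{2m} = 1 + b, \qquad b \ge 0 .
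$$
By rotation invariance, the symbol of $P_{2m}(1)$ is $\kappa|\xi|^{2m}$ for a
constant $\kappa > 0$. So the multiplier $A = P_{2m-1}(a)$ satisfies
\begin{equation}
[\Delta,A] \equiv 2\kappa\Delta^m + 2P_{2m}(b) \mod \Diff^{2m-1}.
\label{key}\end{equation}

The vector field $X$ preserves the Liouville measure $dv\,dg$, and for smooth
$G$,
$$
\int_{SM} XG\,dv\,dg = \int_Y\int_{S_xM}\langle v,\nu\rangle\,G\,dv\,d\sigma .
$$
Apply this to $G = b\,X^iu\,X^{2m-1-i}u$, for $0 \le i < m$. By
\eqref{interior} and \eqref{boundary}, each $X^lu$ is $O(k^l)$ in $L^2$, both
on $SM$ and on its boundary. The boundary term and the term containing $Xb$ are
therefore $O(k^{2m-1})$, and we are left with
$$
\int_{SM} b\,X^iu\,X^{2m-i}u\,dv\,dg
= -\int_{SM} b\,X^{i+1}u\,X^{2m-1-i}u\,dv\,dg + O(k^{2m-1}).
$$
As $m$ is even, these $m$ relations combine to give
\begin{equation}
\int_M u\,P_{2m}(b)u\,dg = \int_{SM} b\,(X^mu)^2\,dv\,dg + O(k^{2m-1})
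\ge -Ck^{2m-1}.
\label{squares}\end{equation}
Also $\Delta^mu = k^{2m}u$. Hence
\begin{equation}
2\kappa k^{2m} - Ck^{2m-1} \le \int_M u\,[\Delta,A]u\,dg
= -\int_Y \psi\,Au\,d\sigma \le Ck^{2m-1}\|\psi\|_{L^2(Y)} .
\label{final}\end{equation}
Here the first step follows from \eqref{key}, \eqref{squares} and
\eqref{interior}, the second is \eqref{Green} with $B = 1$, and the third is
Cauchy--Schwarz with \eqref{boundary}. Thus $\|\psi\|_{L^2(Y)} \ge ck - C$,
which gives the lower bound for all but finitely many eigenvalues.

The remaining eigenspaces are finite dimensional, so it is enough to see that
$\psi$ cannot vanish identically. If it did, then by Green's formula the
extension of $u$ by zero would be a weak, hence smooth, solution of
$\Delta w + \lambda w = 0$ on $\widetilde N$. It vanishes on the open set
$\widetilde N \setminus M$, which meets every component of $\widetilde N$
because no complete geodesic lies in $M$. By (U) we would have $u = 0$, a
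contradiction. Theorem~\ref{main} is proved.

\section{Further examples}

{\it Example 3 --- Rellich's multiplier.} For $M \subset \RR^n$, take
$a = x\cdot v$. Then $\nabla a = v$, so $Xa = 1$ and $e = 0$, and there is no
need for a high order. Indeed $P_1(a) = n^{-1}x\cdot\nabla$ and
$P_2(1) = n^{-1}\Delta$, so Lemma~\ref{commutator} with $j = 2$ returns the
commutator of Example 1.

\medskip

{\it Example 4 --- spectral clusters.} The argument also yields Xu's extension
\cite{Xu} of the theorem to narrow spectral windows. Let $k^2$ be an
eigenvalue, let $0 < s \le 1$, and let $u$ be a normalized sum of
eigenfunctions with eigenvalues in $[k^2,(k+s)^2]$. Put $w = (\Delta+k^2)u$.
Iterating (E) gives \eqref{interior} as before, and also
$\|w\|_{H^j} = O(sk^{j+1})$. In \eqref{Green} we must now add $Aw$ to
$[\Delta,A]u$ and $Bw$ to $[\Delta,B]u$. This leaves the proof of
Lemma~\ref{trace} intact and adds $O(sk^{2m})$ to \eqref{final}. Under the
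geodesic hypothesis we obtain
$$
(c - Cs)k - C \le \|\pa_\nu u\|_{L^2(Y)} \le Ck .
$$
So \eqref{bounds} holds, with $\lambda = k^2$, when $s$ is small and $k$ is
large. For the finitely many remaining $k$, decrease $s$ until each window
contains only one distinct eigenvalue, and apply Theorem~\ref{main}.

\end{document}
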